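# A short proof of the $L^\infty_tL^d_x$ regularity criterion for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $d\ge3$ and consider
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0$$
in $\mathbb R^d$. A *Leray–Hopf solution* is a weak solution with $u\in L^\infty_tL^2_x$ and $\nabla u\in L^2_{t,x}$ that is weakly continuous in $L^2$ on the closed time interval and satisfies the energy inequality from time $0$.

**Theorem.** *Let $u$ be a Leray–Hopf solution on $\mathbb R^d\times(0,T)$ with $\operatorname{ess\,sup}_t\|u(t)\|_{L^d}\le K$.*

*(a) If $T<\infty$, then $u\in L^{d+2}(\mathbb R^d\times(0,T))$, $u$ is smooth for $0<t\le T$, and $u$ is the only Leray–Hopf solution with datum $u_0$.*

*(b) If $T=\infty$, then $u$ is smooth and unique, and $\|u(t)\|_\infty\le C(d,K)\,t^{-1/2}$ for all large $t$.*

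This contains both main theorems of Dong and Du [DD].

### Previous proofs

Escauriaza, Seregin and Šverák [ESS] proved the case $d=3$. They use the $\varepsilon$-regularity theory and compactness of suitable weak solutions, together with a backward uniqueness theorem that rests on two different Carleman inequalities.

Dong and Du proved the theorem for all $d$; see also [DW]. Their regularity criterion comes from a compactness argument, pressure decompositions, an iteration over scales and a point-selection argument. They then use the backward uniqueness theorem of [ESS], and apply weak–strong uniqueness and spatial analyticity to the blow-up limit.

Kenig–Koch [KK] and Gallagher–Koch–Planchon [GKP] developed a route through profile decompositions and minimal blow-up solutions, which still ends with the uniqueness theorems of [ESS]. Tao [T] for $d=3$ and Palasek [P] for $d\ge4$ obtained stronger, quantitative statements by longer arguments, again with two Carleman inequalities.

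### What is new

The contribution is the proof, which makes three simplifications.

1. **Local regularity follows from one Riccati inequality** for a weighted energy (§3). There is no compactness argument, iteration over scales or point selection. The computation is the same for all $d\ge3$.
2. **Backward uniqueness is proved in one step** (§4), using a Gaussian weight with a moving centre. The preliminary Gaussian decay estimate of [ESS] and their second Carleman inequality are not needed. The same inequality gives unique continuation.
3. **The blow-up limit is taken only where the convergence is smooth** (§5), by Arzelà–Ascoli. No suitable weak solutions, limiting pressure, profile decomposition or analyticity appear.

A reader who accepts the linear theorems of [ESS], as [DD], [KK] and [GKP] do, can skip §4. With §4, the only inputs are the classical facts in §2. I could not search the literature, so the comparison is with the proofs I know, and the references are from memory.

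**Borrowed ideas.** The strategy of rescaling and applying backward uniqueness to the vorticity is from [ESS]. The case $\lambda=0$ of our Carleman weight is essentially theirs, and the additional term is modelled on weights in [ESS] and [T]. Backward caloric test functions go back to Scheffer and [CKN]. Muckenhoupt weights are used in energy estimates in [FL]. Local regularity from information at a single time appears in [JS] and [BP]. The counting of singular points goes back to [N].

## 2. Classical facts used

Call a solution *strong* on an interval $I$ if $u\in C^\infty(I;H^n(\mathbb R^d))$ for every $n$. Its pressure is $p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$. The scaling $u\mapsto\kappa u(\kappa x,\kappa^2t)$ preserves strong solutions and the $L^d$ norm.

**(A) Local existence and weak–strong uniqueness** [K, G, M]. Let $u_0\in L^2\cap L^d$ be divergence free. There are $T_*\in(0,\infty]$ and a solution $v\in C([0,T_*);L^2)$ with datum $u_0$ that is strong on $(0,T_*)$ and lies in $L^{d+2}(\mathbb R^d\times(0,T'))$ for each $T'<T_*$. If $T_*<\infty$, then $\limsup_{t\uparrow T_*}\|v(t)\|_\infty=\infty$. Every Leray–Hopf solution with datum $u_0$ equals $v$ while both are defined.

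**(B) Duhamel's formula** [L]. With $\mathbb P$ the Leray projection, strong solutions satisfy
$$u(t)=e^{(t-s)\Delta}u(s)-\int_s^te^{(t-\tau)\Delta}\mathbb P\operatorname{div}(u\otimes u)(\tau)\,d\tau .$$
The kernel $O$ of $e^{t\Delta}\mathbb P\operatorname{div}$ satisfies $|\nabla^jO(x,t)|\le C_j(|x|^2+t)^{-(d+1+j)/2}$.

**(C) Weighted Calderón–Zygmund inequality** [CF]. For $1<m<\infty$ and $0\le\beta<d$, the Riesz transforms are bounded on $L^m\big((|x|^2+r^2)^{-\beta/2}dx\big)$, uniformly in $r>0$. These are $A_1$ weights.

We also use Sobolev's inequalities, elementary facts about the Laplace equation, and the product estimate $\|f\otimes f\|_{H^\sigma}\le C_\sigma\|f\|_\infty\|f\|_{H^\sigma}$ for $\sigma\ge0$.

## 3. Local regularity from a Riccati inequality

In this section constants depend only on $d$, $K$ and any displayed indices. Put $\alpha=d-\frac12$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

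**Lemma 1.** *There is $\varepsilon_0>0$ with the following property. If $u$ is strong on $[-1,0]$, $\sup_t\|u(t)\|_d\le K$, and*
$$\int|u(x,-1)|^2\langle x\rangle^{-\alpha}dx\le\varepsilon_0,$$
*then $|u(0,0)|\le1$.*

*Proof.* For $-1\le t<0$ let $\rho=(|x|^2+|t|)^{1/2}$ and $\Phi(\cdot,t)=e^{|t|\Delta}|x|^{-\alpha}$. Then
$$\partial_t\Phi+\Delta\Phi=0,\qquad C^{-1}\rho^{-\alpha}\le\Phi\le C\rho^{-\alpha},\qquad|\nabla\Phi|\le C\rho^{-\alpha-1}.$$
By homogeneity it suffices to check the bounds at $t=-1$. For the lower bound, restrict the convolution to $B(x,1)$. For the upper bounds, split $|x|^{-\alpha}$ into a compactly supported integrable part and a smooth tail.

Set
$$Y=\int|u|^2\Phi\,dx,\qquad D=\int|\nabla u|^2\Phi\,dx,\qquad f=\rho^{-\alpha/2}u.$$
Let $2^*=\frac{2d}{d-2}$, and let $m=\frac{2d}{d+2}$ be its dual exponent. The bounds on $\Phi$ and Sobolev's inequality give
$$\|f\|_2^2\le CY,\qquad\|f\|_{2^*}^2\le C\,(D+Y/|t|).\tag{1}$$

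Multiply the equation by $2u\Phi$ and integrate. By Hölder's inequality and (C),
$$Y'+2D=\int(|u|^2+2p)\,u\cdot\nabla\Phi\,dx\le C\,\big\||u|^2\rho^{-\alpha/2-1}\big\|_m\,\|f\|_{2^*}.\tag{2}$$
Here (C) applies to the pressure because $(\frac\alpha2+1)m=\frac{\alpha+2}{d+2}\,d<d$.

We have the pointwise identity
$$|u|^2\rho^{-\alpha/2-1}=\rho^{-\frac1{2d}}\,|f|^{\frac4d}\,\big(|f||u|\big)^{1-\frac2d}.$$
Moreover $\rho\ge|t|^{1/2}$ and $\||f||u|\|_2\le K\|f\|_{2^*}$. Hölder's inequality with $\frac1m=\frac2d+\frac{d-2}{2d}$ therefore gives
$$\big\||u|^2\rho^{-\alpha/2-1}\big\|_m\le C|t|^{-\frac1{4d}}\|f\|_2^{\frac4d}\|f\|_{2^*}^{1-\frac2d}.$$
Insert this and (1) into (2), and use Young's inequality:
$$Y'+2D\le C\big(|t|^{-1/4}Y^2\big)^{\frac1d}\Big(D+\frac Y{|t|}\Big)^{1-\frac1d}\le\frac18\Big(D+\frac Y{|t|}\Big)+C|t|^{-1/4}Y^2 .$$
Hence $W=|t|^{1/8}Y$ satisfies
$$W'\le C|t|^{-3/8}\,W^2.\tag{3}$$

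The coefficient in (3) is integrable on $(-1,0)$, and $W(-1)\le C_1\varepsilon_0$. As long as $W\le2C_1\varepsilon_0$, integration gives $W\le C_1\varepsilon_0+C\varepsilon_0^2$. For small $\varepsilon_0$, continuity then shows that $W\le2C_1\varepsilon_0$ on all of $[-1,0)$.

Finally, $\rho^{-d-1}\le|t|^{-3/4}\rho^{-\alpha}$, so (B) gives
$$|u(0,0)|\le CY(-1)^{1/2}+C\int_{-1}^0|t|^{-3/4}Y\,dt\le C\varepsilon_0^{1/2}+C\varepsilon_0\int_{-1}^0|t|^{-7/8}dt .$$
This is at most $1$ if $\varepsilon_0$ is small. ∎

We now rescale the lemma and add the usual bounds on derivatives.

**Proposition 2.** *There are $\varepsilon,R>0$ with the following property. Let $u$ be strong on $[s,T_1)$ with $\sup_t\|u(t)\|_d\le K$, and suppose that*
$$r^{2-d}\int_{B(x_0,Rr)}|u(x,s)|^2dx\le\varepsilon.\tag{4}$$
*Then for every $j\ge0$,*
$$|\nabla^ju|+r^2|\partial_t\nabla^ju|\le C_jr^{-1-j}\tag{5}$$
*at all points of $B(x_0,r)\times[s+r^2,s+4r^2]$ with $t<T_1$.*

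*Proof.* We may assume $x_0=0$, $s=0$ and $r=1$. Hölder's inequality on $\{|x|>R\}$ gives
$$\int|u(x,0)|^2\langle x\rangle^{-\alpha}dx\le\varepsilon+CR^{-3/2}.$$
Choose $\varepsilon$ small and $R$ large. Then Lemma 1 applies to $\sqrt\tau\,u(y+\sqrt\tau x,\tau+\tau t)$ whenever $|y|\le2$, $\frac12\le\tau\le4$ and $\tau<T_1$. Thus $|u(y,\tau)|\le2$ at all such points.

The rest is a standard bootstrap. Let $B^n=B(0,1+2^{-n})$ and $I_n=[1-2^{-n-1},4]\cap[0,T_1)$. We claim that
$$\sup_{t\in I_n}\|\chi u(t)\|_{H^{n/2}}\le C_{n,\chi}\qquad\text{for all }\chi\in C_c^\infty(B^n).$$
This holds for $n=0$. Assume it for $n$, and choose $\chi\in C_c^\infty(B^n)$ equal to $1$ near $\overline{B^{n+1}}$. Apply (B) from the left endpoint of $I_n$, writing
$$u\otimes u=\chi u\otimes\chi u+(1-\chi^2)\,u\otimes u.$$
The free heat term and the contribution of the second summand have all spatial derivatives bounded on $B^{n+1}\times I_{n+1}$, by the kernel bounds and $\|u\|_d\le K$. The first summand is bounded in $H^{n/2}$ by the product estimate. By Plancherel's theorem, $e^{t\Delta}\mathbb P\operatorname{div}$ maps $H^{n/2}$ to $H^{(n+1)/2}$ with norm at most $Ct^{-3/4}$ for $t\le4$. This is integrable in $t$, so the claim follows for $n+1$.

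Sobolev embedding now bounds $\nabla^ju$. Interior estimates for $-\Delta p=\partial_i\partial_l(u_iu_l)$, together with $\|p\|_{d/2}\le CK^2$, bound $\nabla^jp$ on $B(0,1)$. The equation then bounds $\partial_t\nabla^ju$. ∎

## 4. One Carleman inequality

In this section time is reversed, and $L=\partial_t+\Delta$. Call a vector-valued function $v$ *tame* on a set if $v$ and $\nabla v$ are bounded and Lipschitz in $(x,t)$ there. For $a\ge1$, $\lambda\ge0$ and $0<t<1$, put
$$\phi(x,t)=-\frac{|x|^2}{8t}+\frac{b(t)\,x_1}t+a(t-\log t),\qquad b(t)=\lambda\big(\tfrac12-t\big)_+^3 .$$
Note that $b\in C^2$, $b\ge0$ and $0\le-b'\le b''$.

**Lemma 3.** *Let $v$ be tame on $\mathbb R^d\times(0,1)$ and vanish for $t$ near $1$. Assume one of the following:*

- *(i) $v=0$ wherever $x_1\le0$ or $t\le\frac14$;*
- *(ii) $\lambda=0$, and $v=0$ near the point $(0,0)$.*

*Then*
$$\iint te^{2\phi}\big(|v|^2+|\nabla v|^2\big)\le3\iint te^{2\phi}|Lv|^2.\tag{6}$$

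*Proof.* We may take $v$ scalar. On its support, $e^\phi$ decays faster than any power as $|x|\to\infty$ or $t\to0$. Hence all integrals below converge and there are no boundary terms.

Let $J=\iint te^{2\phi}|Lv|^2$, $w=e^\phi v$ and $q=|\nabla\phi|^2-\phi_t$. Then $e^\phi Lv=Sw+Aw$, where
$$Sw=\Delta w+qw,\qquad Aw=w_t-2\nabla\phi\cdot\nabla w-(\Delta\phi)w.$$
Since $\nabla^2\phi=-I/(4t)$, integration by parts gives
$$2\iint t\,\Delta w\,Aw=\iint|\nabla w|^2+4\iint t\,\nabla^2\phi(\nabla w,\nabla w)=0.$$
Consequently
$$J\ge2\iint t\,Sw\,Aw=2\iint tq\,w\,Aw=\iint hw^2,\qquad h:=-\partial_t(tq)+2\nabla\phi\cdot\nabla(tq).$$

To compute $h$, note that
$$\nabla\phi=\frac{be_1-x/4}t,\qquad tq=\frac1t\Big(-\frac{|x|^2}{16}+\frac{bx_1}2+b^2\Big)-b'x_1+a(1-t).$$
It follows that
$$\begin{aligned}
-\partial_t(tq)&=\frac1{t^2}\Big(-\frac{|x|^2}{16}+\frac{bx_1}2+b^2\Big)-\frac1t\Big(\frac{b'x_1}2+2bb'\Big)+b''x_1+a,\\
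2\nabla\phi\cdot\nabla(tq)&=\frac1{t^2}\Big(\frac{|x|^2}{16}-\frac{bx_1}2+b^2\Big)+\frac1t\Big(\frac{b'x_1}2-2bb'\Big).
\end{aligned}$$
Adding these,
$$h=\frac{2b^2}{t^2}-\frac{4bb'}t+b''x_1+a.$$
In both cases (i) and (ii), every term is nonnegative on the support of $v$. So $h\ge1$ there, and $\iint w^2\le J$.

On the same set,
$$g:=t\big(2|\nabla\phi|^2-\phi_t\big)=\frac{2b^2}t-b'x_1+a(1-t)\le h.$$
Integrating the identity $|\nabla v|^2=\frac12L(v^2)-vLv$ against $te^{2\phi}$ gives
$$\iint te^{2\phi}|\nabla v|^2=\iint\Big(g-\frac d4-\frac12\Big)w^2-\iint te^{2\phi}vLv\le J+\Big(J\iint w^2\Big)^{1/2}\le2J.$$
Together with $\iint tw^2\le J$, this proves (6). ∎

Suppose in addition that $|Lv|\le\frac14(|v|+|\nabla v|)$ almost everywhere outside a set $E$. The part of the right side of (6) outside $E$ is then at most $\frac38$ of the left side. Absorbing it, we get
$$\iint te^{2\phi}|v|^2\le5\,\|Lv\|_\infty^2\iint_Ee^{2\phi}.\tag{7}$$

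We apply (7) to cut-offs of functions satisfying
$$|L\omega|\le M\big(|\omega|+|\nabla\omega|\big)\quad\text{a.e.}\tag{8}$$
for $0\le t\le\tau$. Replacing $\omega$ by $\omega(\kappa x,\kappa^2t)$ with $\kappa$ small, we can always arrange that $M\le\frac14$ and $\tau\ge1$. Fix a smooth function $\zeta(t)$ equal to $1$ for $t\le\frac12$ and to $0$ for $t\ge\frac34$.

**Lemma 4 (backward uniqueness).** *Let $\omega$ be tame and satisfy (8) on $\{x_1\ge0\}\times[0,\tau]$, with $\omega(\cdot,0)=0$. Then $\omega$ vanishes on a nonempty open subset of $\{x_1>0\}\times(0,\tau)$.*

*Proof.* Rescale as above, shift the initial time to $t=\frac14$, and extend $\omega$ by zero to earlier times. The extension is tame. Let $v=\chi(x_1)\zeta(t)\omega$, where $\chi$ is smooth, $\chi=0$ for $x_1\le0$, and $\chi=1$ for $x_1\ge1$.

Use (7) with $a=1$ and
$$E=\{\tfrac14\le t<1\}\cap\{0\le x_1\le1\ \text{ or }\ t\ge\tfrac12\}.$$
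On $E$ we have $bx_1/t\le\lambda$. Because of the Gaussian factor, the right side of (7) is at most $Ce^{2\lambda}$, with $C$ independent of $\lambda$. Letting $\lambda\to\infty$ forces $v=0$ on the nonempty open set
$$\big\{\tfrac14<t<\tfrac12,\ \ (\tfrac12-t)^3x_1>t\big\}.$$
On this set $x_1>1$, so $v=\omega$. ∎

**Lemma 5 (unique continuation).** *Let $\Omega\subset\mathbb R^{d+1}$ be open. Suppose that, locally in $\Omega$, $\omega$ is tame and satisfies (8). If the slice $\Omega_{t_0}=\{x:(x,t_0)\in\Omega\}$ is connected and $\omega$ vanishes in a space-time neighbourhood of some point $(y,t_0)\in\Omega$, then $\omega(\cdot,t_0)=0$ on $\Omega_{t_0}$.*

*Proof.* Write $B_\ell=B(0,\ell)$. We first prove a local statement:

> If $\omega$ is tame and satisfies (8) on $B_{4\ell}\times[0,\tau]$, and vanishes near $(0,0)$, then $\omega(\cdot,0)=0$ on $B_\ell$.

Rescale as above. Let $v=\chi(x)\zeta(t)\omega$, where $\chi\in C_c^\infty(B_{4\ell})$ equals $1$ on $B_{2\ell}$. Use (7) with $\lambda=0$, taking for $E$ the part of $B_{4\ell}\times(0,1)$ where $|x|\ge2\ell$ or $t\ge\frac12$. Put $\sigma=\ell^2/(2a)$. For large $a$ we have three bounds.

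- If $|x|\ge2\ell$, then $\phi\le a(1-\sigma/t-\log t)\le a\log(1/\sigma)$.
- If $t\ge\frac12$, then $\phi\le2a\le a\log(1/\sigma)$.
- If $|x|\le\ell$ and $\frac\sigma4\le t\le\frac\sigma3$, then $\phi\ge a\log(1/\sigma)+a\log(3/e)$.

Hence
$$\int_{\sigma/4}^{\sigma/3}t\int_{B_\ell}|\omega|^2\,dx\,dt\le C(e/3)^{2a},$$
with $C$ independent of $a$. Dividing by $\sigma^2$ and letting $a\to\infty$ proves the local statement.

Now let $Z$ be the set of $x\in\Omega_{t_0}$ such that $\omega$ vanishes in a space-time neighbourhood of $(x,t_0)$. It is open and nonempty. Let $x_*\in\Omega_{t_0}\cap\overline Z$. Choose $\ell$ with $\overline B(x_*,5\ell)\subset\Omega_{t_0}$, and then $z\in Z$ with $|z-x_*|<\ell$. The local statement applies at $(z,t)$ for every $t$ near $t_0$. So $\omega(\cdot,t)=0$ on $B(z,\ell)$ for all these $t$, and $x_*\in Z$. By connectedness, $Z=\Omega_{t_0}$. ∎

## 5. Proof of the theorem

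Let $T<\infty$. Weak continuity gives $\|u(t)\|_d\le K$ for every $t\in[0,T]$. In particular $u_0\in L^2\cap L^d$. By (A), part (a) follows once we show that $T_*>T$.

Suppose $T_*\le T$. Then $u$ is strong on $(0,T_*)$. We show that $u$ stays bounded as $t\uparrow T_*$, which contradicts (A).

With $s=T_*/2$ and $r^2=T_*/8$, condition (4) holds for all large $|x_0|$. So $u$ is bounded outside a fixed ball for $t$ near $T_*$. By compactness of the closed ball, it remains to show that $u$ is bounded near each point $(x_0,T_*)$, for $t<T_*$.

Translate such a point to $(0,0)$, and set
$$u_k(x,t)=k^{-1}u(x/k,t/k^2).$$
These solutions are strong on $(-k^2T_*,0)$, weakly continuous up to $t=0$, and satisfy $\|u_k(t)\|_d\le K$. Since $u(\cdot,0)\in L^d$, for every $\ell$ we have
$$\|u_k(\cdot,0)\|_{L^d(B_\ell)}=\|u(\cdot,0)\|_{L^d(B_{\ell/k})}\to0.\tag{9}$$

### Step 1. Smooth convergence off finitely many points at each time

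Pass to a subsequence such that, for every rational $s<0$, the measures $|u_k(x,s)|^d\,dx$ converge weak-$*$ to a measure $\mu_s$. Its mass is at most $K^d$.

By Hölder's inequality there is $\eta=\eta(d,K)>0$ such that
$$\mu_s\big(\overline B(x,Rr)\big)<\eta$$
implies (4), with centre $x$, for $u_k$ and all large $k$. In that case call the cylinder
$$B(x,r)\times\big(s+r^2,\ \min\{s+4r^2,0\}\big)$$
*good*. On a good cylinder, $u_k$ satisfies (5) for all large $k$. The union $\Omega$ of the good cylinders is open and has two properties.

1. *There is $R_0$ such that $B(x,1)\times(-3,0)$ is good whenever $|x|\ge R_0$.* This holds because $\mu_{-4}$ is a finite measure.
2. *For every $t<0$, the set $\Sigma_t=\mathbb R^d\setminus\Omega_t$ is finite.* Given $n$ distinct points $y_i\in\Sigma_t$, choose $r$ so that the balls $\overline B(y_i,Rr)$ are disjoint and $s=t-2r^2$ is rational. Each ball has $\mu_s$-measure at least $\eta$, so $n\le K^d/\eta$.

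By (5) and Arzelà–Ascoli, a further subsequence converges locally uniformly in $\Omega$, with all spatial derivatives, to a divergence-free field $U$. On a good cylinder of radius $r$, each $\nabla^jU$ is bounded and Lipschitz, with constants depending only on $j,r,d,K$. By Fatou's lemma, $\|U(t)\|_d\le K$ for all $t<0$.

### Step 2. The limiting vorticity vanishes at some negative time

Let $\omega_{ij}=\partial_iU_j-\partial_jU_i$. The vorticity equation for $u_k$ passes to the limit in $\Omega$:
$$(\partial_t-\Delta)\omega_{ij}=-U\cdot\nabla\omega_{ij}-\partial_iU_l\,\omega_{lj}+\partial_jU_l\,\omega_{li}.$$
So, after reversing time, $\omega$ is tame and satisfies (8) on each good cylinder. By property 1, the constants are uniform on $\{x_1\ge R_0\}\times(-3,0)$. On that set $U$ and its spatial derivatives extend to $t=0$ as Lipschitz functions.

Fix $x$ with $|x|\ge R_0$. For large $k$ and $t,t'\in(-3,0)$, estimate (5) gives
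$$|u_k(\cdot,t)-u_k(\cdot,t')|\le C|t-t'|\quad\text{on }B(x,1).$$
Let $t'\uparrow0$, using weak continuity, and then let $k\to\infty$, using (9). We obtain $|U(\cdot,t)|\le C|t|$ on $B(x,1)$. Hence $U(\cdot,0)$ and $\omega(\cdot,0)$ vanish on $\{x_1\ge R_0\}$.

By Lemma 4, applied to $\omega(x+R_0e_1,-t)$, the vorticity vanishes near some point $(y,t_0)\in\Omega$ with $t_0<0$. The slice $\Omega_{t_0}$ is connected by property 2. Lemma 5 therefore gives $\omega(\cdot,t_0)=0$ on $\mathbb R^d\setminus\Sigma_{t_0}$.

### Step 3. Conclusion of (a)

The field $V=U(\cdot,t_0)\in L^d$ is curl free and divergence free off the finite set $\Sigma_{t_0}$, so it is harmonic there. Let $z\in\Sigma_{t_0}$. As $\delta=|x-z|\to0$, the mean value property gives
$$|V(x)|\le C\delta^{-1}\|V\|_{L^d(B(x,\delta))}=o(\delta^{-1}).$$
Since $d\ge3$, this is $o(\delta^{2-d})$, so the singularity at $z$ is removable. Thus $V$ is an entire harmonic field in $L^d$, and $V=0$.

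It follows that $u_k(\cdot,t_0)\to0$ almost everywhere. This sequence is bounded in $L^d$ with $d>2$, so it tends to $0$ in $L^2_{\rm loc}$. For some large $k$, therefore, $u_k$ satisfies (4) with centre $0$, $s=t_0$ and $r=\frac12|t_0|^{1/2}$. By Proposition 2, this $u_k$ is bounded on $B_r\times[\frac34t_0,0)$.

Undoing the scaling and the translation, $u$ is bounded near $(x_0,T_*)$ for $t<T_*$. This is the required contradiction, and (a) is proved.

### Proof of (b)

By (a) and its proof, $u$ is unique and strong on $(0,\infty)$. Given $t>0$, take $s=r^2=t/2$. By the energy inequality, the left side of (4) is at most $(t/2)^{1-d/2}\|u_0\|_2^2$ for every $x_0$. This is at most $\varepsilon$ for large $t$, and then (5) gives $\|u(t)\|_\infty\le Ct^{-1/2}$. ∎
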